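\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{caution}[theorem]{Caution}
\newtheorem{hypo}[theorem]{Hypothesis}
\newtheorem{facts}[theorem]{Facts}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathbf D}
\newcommand{\hD}{\widehat{\mathbf D}}
\newcommand{\Dqc}{\mathbf D_{\mathrm{qc}}}
\newcommand{\ca}{\mathscr A}
\newcommand{\cb}{\mathscr B}
\newcommand{\cs}{\mathscr S}
\newcommand{\co}{\mathscr O}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
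\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\holim}{Holim}

\begin{document}

\title{Derived categories that are far from left-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neeman proved that, in characteristic $p>0$, the derived category of representations of $\Ga$ is not left-complete. We show that the functor to the left completion kills a non-nilpotent endomorphism, and that there is a non-zero Postnikov tower whose homotopy limit is zero. The first statement extends to the stacks for which Hall, Neeman and Rydh proved that this functor is not full, and settles their question about its faithfulness. We also find all implications between faithfulness, fullness and essential surjectivity of the completion functor, and give a quasi-compact, quasi-separated scheme $X$ for which $\D(\QCoh X)$ is not left-complete.
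\end{abstract}

\subjclass[2020]{Primary 18G80, secondary 14F08, 18E10}
\keywords{Derived categories, $t$--structures, homotopy limits, algebraic stacks}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Assumed background}\label{S0}

Derived categories \cite{Verdier} and $t$--structures \cite{BBD} will be used freely. Indexing is cohomological, and $x^{\geq n}$, $x^{<n}$ are the standard truncations of $x$. The letter $\cb$ always denotes a Grothendieck abelian category.

We also need the left completion $\hD(\cb)$, for which see Lurie \cite[Proposition~1.2.1.17]{Lurie}. It is the homotopy category of the inverse limit of the $\infty$--categories $\D(\cb)^{\geq -n}$, so its objects are Postnikov towers. The following properties are standard.

\begin{facts}\label{F0}
The triangulated category $\hD(\cb)$ has products and a $t$--structure, and truncations detect isomorphisms in it. Moreover:
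\begin{enumerate}[\upshape(i)]
\item The natural functor $\Psi:\D(\cb)\la\hD(\cb)$ is $t$--exact, and is an equivalence on the bounded below subcategories.
\item The functor $\Psi$ has a right adjoint $\Phi$, given by $\Phi Y=\holim Y^{\geq-n}$, the homotopy limit being formed in $\D(\cb)$.
\item Let $\cdots\to y_1\to y_0$ be a tower in $\hD(\cb)$ such that, for each $i$, the tower $y_n^{\geq i}$ is eventually constant. Then $(\holim y_n)^{\geq i}$ is this eventual value.
\item Let $\{c_\nu\}$ be a countable family in $\D(\cb)$ such that, for each $m$, all but finitely many $c_\nu$ lie in $\D(\cb)^{\leq-m}$. Then $\Psi(\coprod c_\nu)\la\prod\Psi c_\nu$ is an isomorphism. This is (iii) for the tower of finite partial products.
\end{enumerate}
\end{facts}

\section{The counterexamples}\label{S1}

The unit of the adjunction between $\Psi$ and $\Phi$ is a map
\[
\ph_x\,:\,x\la\holim x^{\geq-n}.
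\]
Following Neeman \cite{Neeman}, we call $\D(\cb)$ \emph{left-complete} when every $\ph_x$ is an isomorphism, that is, when $\Psi$ is fully faithful. Neeman found categories $\cb$ with an object $A$ such that $H^0\big(\prod_{i\geq1}A[i]\big)\neq0$, which rules out left-completeness. Among them is the category of representations of $\Ga$ in characteristic $p$. A related example, for simplicial sheaves, is due to Morel and Voevodsky \cite[\S2, Example~1.30]{MV}.

Hall, Neeman and Rydh \cite[Theorem~1.3]{HNR} extended this to quasi-coherent sheaves on a large class of algebraic stacks, proving that $\Psi$ is not full. Directly after that theorem they record that they could not decide whether it is faithful. For later work on these categories see Hall \cite{Hall}, who gives conditions for $\Psi$ to be an equivalence, and Stefanich \cite{Stefanich}, who studies dualizability.

We will show that $\Psi$ is not faithful, even up to nilpotence. Here is the plan. Take $x=\coprod c_\nu$, with the $c_\nu$ as in Facts~\ref{F0}(iv). An endomorphism of $x$ has a matrix, with entries $c_\nu\to x\to x\to c_\mu$, and $\Psi$ kills the endomorphism exactly when all the entries vanish. We will index the $c_\nu$ by the vertices of a tree, and build an endomorphism whose matrix is zero but none of whose powers is zero. The categories in which we do this are those of \cite{Neeman}.

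\begin{construction}\label{C1}
Fix a field $k$, a finitely generated commutative $k$--algebra $R_1$, and an ideal $\m\subset R_1$ with $R_1/\m=k$. Assume that $k$ is not projective over $(R_1)_\m$; equivalently $\m\neq\m^2$, or $\Ext^1_{R_1}(k,k)\neq0$. Put $R_n=R_1^{\otimes n}$ and $R=\bigcup_nR_n$, and write $\m_i\subset R$ for the copy of $\m$ in the $i$th tensor factor. Let $\ca$ be the category of $R$--modules in which each element is killed by all but finitely many $\m_i$.

If $k$ has characteristic $p>0$ and $R_1=k[x]/(x^p)$, then $\ca$ is the category of representations of $\Ga$, and $k\in\ca$ is the trivial representation.
\end{construction}

\begin{theorem}\label{Tmain}
Let $\ca$ be as in Construction~\ref{C1}.
\begin{enumerate}[\upshape(i)]
\item There are an object $x\in\D(\ca)^{\leq0}$ and a map $e:x\la x$ with
\[
\Psi(e)=0\qquad\text{and}\qquad e^n\neq0\quad\text{for all }n\geq1.
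\]
\item There is an object $Y\in\hD(\ca)$ with $H^0(Y)=k$, such that $\holim Y^{\geq-n}=0$ in $\D(\ca)$. Thus $\Hom(\Psi z,Y)=0$ for every $z\in\D(\ca)$.
\end{enumerate}
Both $x$ and $Y$ can be chosen with finitely generated cohomology in each degree.
\end{theorem}

\begin{remark}
Neeman's theorem provides an object which is not the homotopy limit of its truncations. The object $x$ of (i) cannot even be built from homotopy limits of Postnikov towers using finitely many cones and retracts. This is the usual ghost argument, as in \cite{Christensen}. The objects $z$ for which one power of $e$ kills all maps $x\to z[i]$, $i\in\mathbb Z$, form a thick subcategory. It contains every $\Phi Y$, but it does not contain $x$.
\end{remark}

Next come the stacks. Call an algebraic stack $X$ \emph{admissible} if it is quasi-compact with affine diagonal, or if it is noetherian and every morphism to it from the spectrum of a field is affine. For such $X$ the completion functor is the natural functor $\Psi_X:\D(\QCoh X)\la\Dqc(X)$. The stack is \emph{poorly stabilized} if there is a representable morphism $B_k\Ga\la X$, with $k$ a field of characteristic $p>0$; see \cite[Lemma~4.2]{HNR}. An example is $B_k\mathrm{GL}_n$ with $n\geq2$. The hypotheses of the next theorem are exactly those of \cite[Theorem~1.3]{HNR}.

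\begin{theorem}\label{Tstack}
Let $X$ be admissible and poorly stabilized. Then $\Psi_X$ kills a non-nilpotent endomorphism. It is neither faithful nor essentially surjective. If $X$ is noetherian, there is a non-zero object of $\Dqc(X)$ which receives no non-zero map from any complex of quasi-coherent sheaves.
\end{theorem}

The following result shows that failure of faithfulness is strictly stronger than failure of left-completeness. It also gives a converse to Neeman's test. Condition (d) is in the spirit of Roos's characterization of the axiom AB4$^*$-$n$ \cite[Theorem~1.3]{Roos}.

\begin{theorem}\label{Tgeneral}
For a Grothendieck category $\cb$ the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $\D(\cb)$ is left-complete.
\item $\Psi$ is full.
\item $H^0\big(\prod_{i\geq1}A[i]\big)=0$ for every $A\in\cb$.
\item Given objects $U,A_1,A_2,\ldots$ of $\cb$ and maps $\alpha_i:U\to A_i[i]$, there is an epimorphism $V\to U$ in $\cb$ whose composite with every $\alpha_i$ is zero.
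\end{enumerate}
Furthermore
\[
\Psi\text{ essentially surjective}\quad\Longrightarrow\quad\Psi\text{ full}\quad\Longrightarrow\quad\Psi\text{ faithful},
\]
and neither implication can be reversed.
\end{theorem}

\begin{caution}
In \cite{Lurie} the term ``left complete'' means that $\Psi$ is an equivalence, and \cite{Hall} uses ``left faithful'' for Neeman's notion. For us ``faithful'' has only its ordinary meaning for functors. Clausen and Mathew \cite[Example~2.18]{CM} observed that Lurie's and Neeman's notions differ for Grothendieck prestable $\infty$--categories. Example~\ref{E1} exhibits the difference in a derived category.
\end{caution}

Finally, Neeman's phenomenon needs neither stabilizers nor positive characteristic.

\begin{theorem}\label{Tscheme}
Over any field $k$ there is a square-zero thickening $X$ of the affine plane with doubled origin such that, if $A$ is the skyscraper sheaf $k$ at one of the origins, then $H^0\big(\prod_{i\geq1}A[i]\big)\neq0$ in $\D(\QCoh X)$.
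\end{theorem}

\begin{remark}
This scheme is quasi-compact and quasi-separated. Since AB4$^*$-$n$ implies left-completeness \cite[Lemma~4.8]{Hall}, the category $\QCoh X$ satisfies AB4$^*$-$n$ for no $n$. The axiom does hold on quasi-compact semi-separated schemes, and on noetherian schemes of finite dimension; see Positselski \cite{Positselski} and the references there. The idea of gluing two copies of a non-noetherian affine scheme to make $\D(\QCoh X)$ misbehave is Verdier's \cite[Expos\'e~II, Appendice~I]{SGA6}.
\end{remark}

\section{The proof}\label{S2}

Three lemmas come before the construction. Say that a class $\cs$ of objects of $\cb$ \emph{has enough kernels} if, for every epimorphism $V\to U$ with $U\in\cs$, there is a map $V'\to V$ such that the composite $V'\to U$ is an epimorphism with kernel in $\cs$. The class of all objects is an example.

\begin{lemma}\label{Lcover}
Let $U\in\cb$ and $z\in\D(\cb)$.
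\begin{enumerate}[\upshape(i)]
\item A map $f:U\to z$ has $H^0(f)=0$ if and only if its composite with some epimorphism $V\to U$ of $\cb$ vanishes.
\item Suppose that $\cs$ has enough kernels, $U\in\cs$ and $z\in\D(\cb)^{\leq-t}$. Then every map $U[s]\to z$ factors through $U'[s']$, with $U'\in\cs$ and $s'=\max(s,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) the ``if'' part is clear. Conversely, form a triangle $w\to U\to z\to w[1]$. If $H^0(f)=0$ then $H^0(w)\to U$ is an epimorphism, and we take for $V$ the degree $0$ cycles of the complex $w$.

In (ii) there is nothing to do if $s\geq t$. If $s<t$ then $H^0(z[-s])=0$. By (i) the map $U\to z[-s]$ is killed by an epimorphism $V\to U$, whose kernel $U'$ may be assumed to lie in $\cs$. Hence $U[s]\to z$ factors through $U'[s+1]$, and we repeat.
\end{proof}

The \emph{components} of a map into a coproduct are its composites with the projections onto the summands.

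\begin{lemma}\label{Lsum}
Let $z_1\xrightarrow{\theta_1}z_2\xrightarrow{\theta_2}\cdots$ be maps in $\D(\cb)$, and suppose that for each $i$ only finitely many $H^i(z_j)$ are non-zero. Then there is a map $b:z_1\la\coprod_jz_j$ with components $b_1=1$ and $b_j=\theta_{j-1}\cdots\theta_1$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the endomorphism of $\coprod z_j$ given by $\theta_j$ on $z_j$. It is nilpotent on each cohomology object, so $1-\sigma$ is an isomorphism. Put $b=(1-\sigma)^{-1}\iota$, where $\iota$ is the inclusion of $z_1$. The components of the equation $(1-\sigma)b=\iota$ read $b_1=1$, and $b_j-\theta_{j-1}b_{j-1}=0$ for $j>1$.
\end{proof}

Now let $\ca$ be as in Construction~\ref{C1}. We regard $R_L$--modules as objects of $\ca$ through the map $R\to R_L$ which kills $\m_i$ for $i>L$. Every finitely generated object of $\ca$ is a finitely generated $R_L$--module for some $L$, so $\ca$ is locally noetherian. Call an object of $\D(\ca)$ \emph{finite} if its total cohomology is finitely generated. As in any locally noetherian category, the finite objects form a triangulated subcategory, equivalent to the bounded derived category of the finitely generated objects. A finite object has \emph{level $L$} if it is isomorphic to a bounded complex of finitely generated $R_L$--modules. Each finite object has level $L$ for all large $L$.

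The next lemma is the only computation we need in $\ca$. Its use of disjoint blocks of tensor factors is taken from \cite{Neeman}. For stacks it will matter that $c'$ is chosen before $L$.

\begin{lemma}\label{Lkunneth}
Let $c\in\D(\ca)$ be finite, and let $m,N$ be integers. There is a finite $c'\in\D(\ca)^{\leq-m}$ with the following property. For each $L$ there is a map $c\to c'$ such that $\Hom(w,c)\to\Hom(w,c')$ is injective for every $w\in\D(\ca)^{\leq N}$ of level $L$.
\end{lemma}

\begin{proof}
Choose $d,r\geq1$ with $c[d]\in\D(\ca)^{\leq-m}$ and $c[-r]\in\D(\ca)^{>N}$, and put $c'=c[d]^{\oplus r}$. We may enlarge $L$ so that $c$ has level $L$. Write $E^j=\Ext^j_{R_1}(k,k)$, so that $E^0=k$, and fix $0\neq\eta\in E^1$.

Let $w$ have level $L$. A roof or a homotopy involving bounded complexes of finitely generated objects is defined over some $R_M$. Hence $\Hom(w,c[n])$ is the colimit over $M\geq L$ of the groups $\Hom_{\D(R_M)}(w,c[n])$. To compute these, tensor a free resolution of $w$ over $R_L$ with $M-L$ copies of a free resolution of $k$ over $R_1$, all bounded above and finitely generated in each degree. The K\"unneth formula gives
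\[
\Hom_{\D(\ca)}(w,c[n])=\bigoplus_{\mathbf j}\ \Hom_{\D(R_L)}\big(w,c[n-|\mathbf j|]\big)\otimes\bigotimes_{i>L}E^{j_i}.
\]
Here $\mathbf j=(j_i)_{i>L}$ runs over finitely supported sequences of non-negative integers, and $|\mathbf j|=\sum j_i$.

Let $B$ be a set of $d$ integers greater than $L$. Define $\gamma_B:c\to c[d]$ as the external tensor product of the identity of $c$ with $\eta$ in the factors $i\in B$, and with the identity of $k$ in the others. Composition with $\gamma_B$ takes the summand $\mathbf j$ to the summand $\mathbf j+\mathbf 1_B$. If $\mathbf j$ vanishes on $B$ then this map of summands is injective, because up to sign it replaces $1\in E^0$ by $\eta$ in the factors $i\in B$.

Choose disjoint sets $B_1,\ldots,B_r$ of this kind, and let $c\to c'$ have components $\gamma_{B_1},\ldots,\gamma_{B_r}$. Suppose $w\in\D(\ca)^{\leq N}$, and let $u:w\to c$ have a non-zero term in the summand $\mathbf j$. The choice of $r$ forces $|\mathbf j|<r$. So $\mathbf j$ vanishes on some $B_q$, and then $\gamma_{B_q}u\neq0$.
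\end{proof}

To treat $\ca$ and the stacks together, we will test non-vanishing after applying a functor $F$. For Theorem~\ref{Tmain} it will be the identity.

\begin{hypo}\label{H}
We are given a triangulated functor $F:\D(\ca)\to\D(\cb)$ and an integer $\rho\geq0$, with
\[
F\big(\D(\ca)^{\geq0}\big)\subset\D(\cb)^{\geq0},\qquad F\big(\D(\ca)^{\leq0}\big)\subset\D(\cb)^{\leq\rho}.
\]
We are also given classes $\cs_1\subset\cs_2\subset\cdots$ of objects of $\cb$, with union $\cs$. Call a map $g$ of $\D(\ca)$ \emph{$N$--injective} if $\Hom(U[s],Fg)$ is injective whenever $U\in\cs_N$ and $|s|\leq N$. Such maps are closed under composition. We assume:
\begin{enumerate}[\upshape(i)]
\item The class $\cs$ generates $\cb$ and has enough kernels.
\item For every finite $c$, every $N\geq1$ and every $m$, there is an $N$--injective map from $c$ to a finite object of $\D(\ca)^{\leq-m}$.
\item $\Hom(U,Fk)\neq0$ for some $U\in\cs_1$.
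\end{enumerate}
\end{hypo}

The main step produces a map which is $N$--injective although all its components vanish. It is stated in a form that can be iterated.

\begin{lemma}\label{Lstep}
Assume Hypothesis~\ref{H}. Let $c$ be finite, let $N\geq1$, and let $t$ be so large that $c\in\D(\ca)^{\geq\rho+2-t}$. There are finite objects $c_j\in\D(\ca)^{\leq-t-j}$, for $j\geq1$, and a map $f:c\la\coprod_jc_j$ such that:
\begin{enumerate}[\upshape(i)]
\item Every component of $f$ is zero.
\item If, for each $j$, we are given a $j$--injective map $g_j:c_j\to d_j$ with $d_j\in\D(\ca)^{\leq-t}$, then $(\coprod g_j)\circ f$ is $N$--injective.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hypothesis~\ref{H}(ii) there is a sequence of $N$--injective maps
\[
c\la z_1\la z_2\la\cdots
\]
with $z_j\in\D(\ca)^{\leq-t-j}$ finite. Let $a_j:c\to z_j$ be the composite. Lemma~\ref{Lsum} gives a map $b:z_1\to\coprod z_j$ whose components satisfy $b_ja_1=a_j$. Form triangles
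\[
c\xrightarrow{\ a_j\ }z_j\xrightarrow{\ q_j\ }z'_j\la c[1],
\]
and choose $j$--injective maps $r_j:z'_j\to c_j$ with $c_j\in\D(\ca)^{\leq-t-j}$ finite. Define
\[
f=\Big(\coprod_j r_jq_j\Big)\circ b\circ a_1 .
\]
Its $j$th component is $r_jq_ja_j=0$, which proves (i).

For (ii), put $h=(\coprod g_jr_jq_j)\circ b:z_1\to\coprod d_j$, so that $(\coprod g_j)f=ha_1$. Let $U\in\cs_N$ and $|s|\leq N$, and let $u:U[s]\to Fc$ satisfy $F(h)F(a_1)u=0$. We must show that $u=0$.

The map $F(a_1)u$ lifts to the fibre of $F(h)$. The source and target of $F(h)$ lie in $\D(\cb)^{\leq\rho-t}$, so the fibre lies in $\D(\cb)^{\leq\rho+1-t}$. Applying Lemma~\ref{Lcover}(ii) to the lift, we factor $F(a_1)u$ as
\[
U[s]\xrightarrow{\ u'\ }U'[s']\xrightarrow{\ v\ }Fz_1,
\]
with $U'\in\cs$, $s'\geq t-\rho-1$ and $F(h)v=0$.

Now choose $j$ so large that $U'\in\cs_j$ and $|s'|\leq j$. Composing $h$ with the projection to $d_j$ gives $F(g_jr_j)F(q_j)F(b_j)v=0$. Since $g_jr_j$ is $j$--injective, $F(q_j)F(b_j)v=0$. By the triangle, $F(b_j)v$ factors through a map $U'[s']\to Fc$. Any such map is zero, because $U'[s']\in\D(\cb)^{\leq\rho+1-t}$ and $Fc\in\D(\cb)^{\geq\rho+2-t}$. Therefore
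\[
F(a_j)u=F(b_j)F(a_1)u=F(b_j)vu'=0.
\]
As $a_j$ is $N$--injective, $u=0$.
\end{proof}

\begin{prop}\label{Pendo}
Assume Hypothesis~\ref{H}. There are an object $x\in\D(\ca)^{\leq0}$, with finitely generated cohomology in each degree, and a map $e:x\to x$ such that $\Psi(e)=0$ and $F(e^n)\neq0$ for all $n$.
\end{prop}

\begin{proof}
Let $\nu$ run over the finite sequences of positive integers. Write $|\nu|$ for the sum of the entries, and $\nu\mu$ for concatenation. Let $N_\nu$ be the last entry of $\nu$, with $N_\emptyset=1$.

We define finite objects $c_\nu$ by induction on the length of $\nu$, starting from $c_\emptyset=k$. Given $c_\nu$, choose $t_\nu\geq|\nu|$ so that $c_\nu\in\D(\ca)^{\geq\rho+2-t_\nu}$, and so that $t_\nu\geq t_\lambda$ for every initial segment $\lambda$ of $\nu$. Lemma~\ref{Lstep}, applied to $(c_\nu,N_\nu,t_\nu)$, gives the objects $c_{\nu j}$ and a map
\[
f_\nu:c_\nu\la\coprod_{j\geq1}c_{\nu j}.
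\]
These choices ensure that $c_\nu\in\D(\ca)^{\leq-|\nu|}$, and that $c_{\nu\mu}\in\D(\ca)^{\leq-t_\nu}$ whenever $\mu$ is non-empty.

Put $x=\coprod_\nu c_\nu$, and let $e$ be given by $f_\nu$ on $c_\nu$. Only finitely many $\nu$ have a given sum $|\nu|$. So each $H^i(x)$ is finitely generated, and $\Psi x=\prod\Psi c_\nu$ by Facts~\ref{F0}(iv). By Lemma~\ref{Lstep}(i), the composite of $e$ with any projection $x\to c_\mu$ vanishes on every summand, and hence is zero. Thus $\Psi(e)=0$.

Define $f_\nu^{(n)}:c_\nu\la\coprod_\mu c_{\nu\mu}$, where $\mu$ runs over the sequences of length $n$, by
\[
f^{(0)}_\nu=1,\qquad f_\nu^{(n+1)}=\Big(\coprod_jf^{(n)}_{\nu j}\Big)\circ f_\nu .
\]
We claim that $f_\nu^{(n)}$ is $N_\nu$--injective for all $\nu$. This is clear for $n=0$. If it holds for $n$, then $f^{(n)}_{\nu j}$ is $j$--injective and has its target in $\D(\ca)^{\leq-t_\nu}$. Lemma~\ref{Lstep}(ii) then gives the claim for $n+1$.

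In particular $f^{(n)}_\emptyset$ is $1$--injective, so $F(f_\emptyset^{(n)})\neq0$ by Hypothesis~\ref{H}(iii). But $f_\emptyset^{(n)}$ is obtained by composing $e^n$ with an inclusion and a projection. Hence $F(e^n)\neq0$.
\end{proof}

\begin{prop}\label{Ptower}
Assume Hypothesis~\ref{H}. There is an object $Y\in\hD(\cb)$ with $H^0(Y)=H^0(Fk)\neq0$ and $\Phi Y=0$. Each $H^i(Y)$ is of the form $H^i(Fy)$ with $y$ finite.
\end{prop}

\begin{proof}
Put $y_0=k$. Given a finite $y_{n-1}$, choose an $n$--injective map $y_{n-1}\to c_n$ with $c_n\in\D(\ca)^{\leq-n-\rho-1}$ finite, and form a triangle
\[
y_n\la y_{n-1}\la c_n\la y_n[1].
\]
Then $Fy_n\to Fy_{n-1}$ is an isomorphism on $H^i$ for $i\geq1-n$. Let $Y=\holim\Psi Fy_n$. By Facts~\ref{F0}(iii) we have $H^i(Y)=H^i(Fy_n)$ for large $n$. In particular $H^0(Y)=H^0(Fk)$. This is non-zero by Hypothesis~\ref{H}(iii), since $Fk\in\D(\cb)^{\geq0}$.

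Fix $U\in\cs$ and $s\in\mathbb Z$. Because $y_{n-1}\to c_n$ is $n$--injective, the map
\[
\Hom(U[s],Fy_n)\la\Hom(U[s],Fy_{n-1})
\]
is zero for all large $n$. The objects involved are bounded, so applying $\Psi$ does not change these groups. The Milnor sequence now gives
\[
\Hom(U[s],\Phi Y)=\Hom(\Psi U[s],Y)=0.
\]
If some $H^{-s}(\Phi Y)$ were non-zero then, as $\cs$ generates $\cb$, some map from an object of $\cs$ to the cycles of degree $-s$ would be non-zero in cohomology. Hence $\Phi Y=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Take $\cb=\ca$, let $F$ be the identity, and let $\cs_N$ consist of the finitely generated $R_N$--modules. Part (i) of Hypothesis~\ref{H} holds because $\ca$ is locally noetherian. Part (ii) is Lemma~\ref{Lkunneth} with $L=N$, and part (iii) holds with $U=k$. Now apply Propositions~\ref{Pendo} and~\ref{Ptower}.
\end{proof}

\section{The other examples}\label{S3}

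\begin{proof}[Proof of Theorem~\ref{Tgeneral}]
Condition (a) says that $\Psi$ is fully faithful, so it implies (b).

Suppose we are given maps $\alpha_i$ as in (d). By Facts~\ref{F0}(iv) they assemble to a map $\alpha:\Psi U\to\Psi\big(\coprod_{i\geq1}A_i[i]\big)$. If $\Psi$ is full then $\alpha$ comes from $\D(\cb)$, and Lemma~\ref{Lcover}(i) supplies an epimorphism killing it. So (b) implies (d).

Suppose instead that $\Psi$ is essentially surjective. Then the fibre of $\alpha$ is $\Psi w$ for some complex $w$, and $H^0(w)\to U$ is an epimorphism. Let $V$ be the degree $0$ cycles of $w$. The composite $\Psi V\to\Psi w\to\Psi U$ comes from an epimorphism $V\to U$, which kills every $\alpha_i$ by Facts~\ref{F0}(i). So essential surjectivity also implies (d).

If (c) holds, apply it to $A=\coprod A_i$. The summand $\prod A_i[i]$ of $\prod A[i]$ has $H^0=0$, and Lemma~\ref{Lcover}(i) gives (d).

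Now assume (d). We claim that
\begin{equation}\label{star}
H^0\Big(\prod_{i\geq1}x_i\Big)=0\qquad\text{whenever }x_i\in\D(\cb)^{\leq-i}\text{ for all }i.
\end{equation}
Choose $U\in\cb$ and a map $u:U\to\prod x_i$ which is an epimorphism on $H^0$. By Lemma~\ref{Lcover}(ii) each map $U\to x_i$ factors through some $A_i[i]$. By (d) one epimorphism $V\to U$ kills all these maps, so it kills $u$. Thus $H^0(u)=0$, which proves \eqref{star}.

Condition (c) is a special case of \eqref{star}. For (a), note that the fibre of $\ph_x$ is $\holim x^{<-n}$. For any $n_0$ this is the fibre of an endomorphism of $\prod_{n\geq n_0}x^{<-n}$. Given $j$, shifts of \eqref{star} show that this product has no cohomology in degrees $j-1$ and $j$ once $n_0$ is large. So the fibre of $\ph_x$ is acyclic, and (a) holds.

This proves the equivalences and both implications. Examples~\ref{E1} and~\ref{E2} show that the implications cannot be reversed.
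\end{proof}

\begin{example}[$\Psi$ is fully faithful but not essentially surjective]\label{E1}
Let $\Lambda_n=k[s_1,t_1,\ldots,s_n,t_n]$ and $\Lambda=\bigcup\Lambda_n$. Let $\fa_n\subset\Lambda_n$ be the product of the ideals $(s_i,t_i)$ with $i\leq n$. Take for $\cb$ the category of $\Lambda$--modules in which each element is killed by a power of some $\fa_n$. It is a Grothendieck category, generated by the modules $U_{n,r}=\Lambda/\fa_n^r\Lambda$.

An injective $\Lambda$--module $E$ is injective over each $\Lambda_m$, by flatness. Its $\fa_m$--power torsion submodule is therefore injective over the noetherian ring $\Lambda_m$, and hence over $\Lambda_n$ for $n\leq m$. The increasing union of these submodules is thus injective over every $\Lambda_n$. This union is the largest submodule of $E$ lying in $\cb$, and such modules provide enough injectives in $\cb$. Resolving by them, we find that for $z\in\D^+(\cb)$
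\begin{equation}\label{compare}
\RHom_\cb(U_{n,r},z)=\RHom_{\Lambda_n}(\Lambda_n/\fa_n^r,z)=\RHom_\Lambda(U_{n,r},z).
\end{equation}
In particular $\Ext^i_\cb(U_{n,r},-)=0$ for $i>2n$. For $U=U_{n,r}$, condition (d) therefore involves only finitely many non-zero maps, and follows from Lemma~\ref{Lcover}(i). The class of $U$ satisfying (d) is closed under coproducts and quotients. So (d) holds in general, and $\Psi$ is fully faithful.

The localizing subcategory generated by the $U_{n,r}$ contains $\D^-(\cb)$. Hence \eqref{compare} also shows that $\D^b(\cb)\to\D(\Lambda)$ is fully faithful. Its essential image consists of the bounded complexes with cohomology in $\cb$.

Let $C_i$ be the \v Cech complex
\[
k[s_i^{\pm1},t_i]\oplus k[s_i,t_i^{\pm1}]\la k[s_i^{\pm1},t_i^{\pm1}],
\]
placed in degrees $-1$ and $0$. The class of $\eta_i=1/(s_it_i)$ in $H^0(C_i)$ is non-zero, and is killed by $s_i$ and $t_i$. Let $Z$ be the colimit of the complexes $C_1\otimes_k\cdots\otimes_kC_n$ along the maps $z\mapsto z\otimes\eta_{n+1}$. It is a complex of $\Lambda$--modules, and $H^0(Z)\neq0$ by the K\"unneth formula. A cohomology class coming from the $n$th stage is killed by $(s_{n+1},t_{n+1})$, so every $H^j(Z)$ lies in $\cb$.

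Since $C_i$ is a tensor factor of $Z$, the complex $Z$ has a finite filtration such that $s_i$ or $t_i$ is invertible on each factor. Hence $\RHom_\Lambda(\Lambda/(s_i,t_i),Z)=0$. Now $\Lambda_n/\fa_n^r$ has a finite filtration whose factors are finitely generated modules over the polynomial rings $\Lambda_n/(s_i,t_i)$. So $U_{n,r}$ lies in the thick subcategory of $\D(\Lambda)$ generated by the $\Lambda/(s_i,t_i)$, and $\RHom_\Lambda(U_{n,r},Z)=0$.

Lift the tower $Z^{\geq-m}$ to $\D^b(\cb)$, and let $Y$ be its homotopy limit in $\hD(\cb)$. Then $H^0(Y)=H^0(Z)\neq0$. In $\D(\Lambda)$ we have $Z=\holim Z^{\geq-m}$, so \eqref{compare} and the Milnor sequences give $\Hom(\Psi U_{n,r},Y)=0$ for all $n,r$. But a complex in $\cb$ with $H^0\neq0$ receives a map from some $U_{n,r}$ which is non-zero on $H^0$. Therefore $Y$ is not in the essential image of $\Psi$.

Here $\cb$ has generators of finite projective dimension. With a uniform bound on these dimensions $\Psi$ would be an equivalence \cite[Example~2.21]{CM}.
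\end{example}

\begin{example}[$\Psi$ is faithful but not full]\label{E2}
Write $k[\e]$ for the dual numbers, and $\soc$ for the kernel of $\e$. Let $\cb$ be the category of triples $(V,W,\theta)$, where $V$ is a vector space, $W=(W_n)_{n\geq1}$ is a sequence of $k[\e]$--modules, and $\theta:V\to\bigoplus_n\soc W_n$ is linear. This is a Grothendieck category. Put $S=(k,0,0)$.

The exact functor $(V,W,\theta)\mapsto V$ has the right adjoint $V\mapsto(V,0,0)$. The exact functor $(V,W,\theta)\mapsto W$ has the right adjoint $r(W)=(\bigoplus\soc W_n,W,1)$. Both right adjoints therefore preserve K--injective complexes. Given a complex $x=(V,W,\theta)$, choose a K--injective resolution $W\to I$. Then $\RHom(S,r(I))=0$, and the cone of $x\to r(I)$ is quasi-isomorphic to $(C,0,0)$, where $C$ is the cone of $V\to\bigoplus\soc I_n$. This gives a natural fibre sequence
\begin{equation}\label{fib}
\RHom(S,x)\la V\la\bigoplus_n\RHom_{k[\e]}(k,W_n).
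\end{equation}

Map \eqref{fib} to the homotopy limit of the corresponding sequences for the $x^{\geq-m}$. On the middle terms we get an isomorphism. On the right-hand terms we get the first map in
\[
\bigoplus_n\RHom(k,W_n)\to\holim_m\bigoplus_n\RHom(k,W_n^{\geq-m})\to\prod_n\RHom(k,W_n).
\]
It is injective on cohomology, because the composite is. By the four lemma, $\Hom(S[j],\ph_x)$ is injective for all $j$.

The functor $(V,W,\theta)\mapsto W$ also has the exact left adjoint $W\mapsto(0,W,0)$, so it commutes with homotopy limits. As $\D(k[\e])$ is left-complete, the fibre of $\ph_x$ has acyclic $W$--part. The fibre is thus a coproduct of shifts of $S$, and by the previous paragraph it maps to $x$ by zero. So every $\ph_x$ is a split monomorphism, and $\Psi$ is faithful.

Let $A_i$ be the object with $W_i=k$ and all other entries zero. By \eqref{fib} we have $\Ext^i(S,A_i)=\Ext^{i-1}_{k[\e]}(k,k)$ for $i\geq1$; choose a non-zero element $\alpha_i$. Let $G_i$ be the exact endofunctor of $\cb$ which replaces $W_n$ by $0$ for $n\neq i$. The natural map $1\to G_i$ is the identity on $S$ and $A_i$, so $G_i(\alpha_i)=\alpha_i$. Given an epimorphism $M\to S$, choose a vector $v$ mapping to $1$. For large $i$ the $i$th entry of $\theta(v)$ vanishes. Then $G_iM\to S$ splits, so $M\to S$ does not kill $\alpha_i$. Thus (d) fails, and $\Psi$ is not full.
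\end{example}

\begin{proof}[Proof of Theorem~\ref{Tscheme}]
Let
\[
\Lambda=k[x,y,\e_1,\e_2,\ldots]\big/\big(\e_i\e_j,\ x^i\e_i,\ y^i\e_i\ :\ i,j\geq1\big),
\]
and let $X$ be two copies of $\Spec\Lambda$ glued along the open set $\Omega=D(x)\cup D(y)$. A quasi-coherent sheaf on $X$ is a pair $(M_1,M_2)$ of $\Lambda$--modules, together with an identification over $\Omega$. We take $A=(k,0)$.

For a $k[x,y]$--algebra $T$, let $J_n(T)$ be the $T$--module with generators $a_n,b_n$ and the relation $y^na_n=x^nb_n$. Define $\theta_n:J_n(T)\to J_1(T)$ by $a_n\mapsto x^{n-1}a_1$ and $b_n\mapsto y^{n-1}b_1$. The map $J_1(\Lambda)\to\Lambda$ taking $a_1,b_1$ to $x,y$ is an isomorphism over $\Omega$. It defines a sheaf $U=(J_1(\Lambda),\Lambda)$.

For $m\geq1$, the noetherian subalgebra $\Lambda_m\subset\Lambda$ generated by $x,y,\e_m$ is a retract of $\Lambda$. Over it we have exact sequences
\[
0\la\operatorname{Ann}(x^n,y^n)\la\Lambda_m\la\Lambda_m^2\la J_n(\Lambda_m)\la0 .
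\]
The left-hand term is $\e_m\Lambda_m$ for $n=m$, and is $k\cdot(xy)^{m-1}\e_m\cong k$ for $n=1$. On these terms $\theta_m$ induces multiplication by $(xy)^{m-1}$, which is a surjection $q:\e_m\Lambda_m\to k$.

Take a non-zero class in $\Ext^m_{k[\e_m]}(k,k)$, and view it in $\Ext^m_{\Lambda_m}(k,k)$ through $\Lambda_m\to\Lambda_m/(x,y)=k[\e_m]$. Its composite with $q$ is non-zero, because $q$ splits over the subring $k[\e_m]$. By dimension shifting we obtain
\[
\beta_m\in\Ext^{m+2}_{\Lambda_m}\big(J_1(\Lambda_m),k\big)\qquad\text{with}\qquad\beta_m\theta_m\neq0 .
\]

Represent $\beta_m$ by a cocycle $J_1(\Lambda_m)\to E^{m+2}$, where $E^*$ is the minimal injective resolution of $k$ over $\Lambda_m$. Regard $E^*$ as a complex of $\Lambda$--modules through the retraction. Its terms are $(x,y)$--power torsion, so $(E^*,0)$ is a resolution of $A$ in $\QCoh X$. The composite $J_1(\Lambda)\to J_1(\Lambda_m)\to E^{m+2}$ therefore defines a map $\alpha_{m+2}:U\to A[m+2]$. We recover $\beta_m$ from it by applying the exact functor $(M_1,M_2)\mapsto M_1$, restricting scalars to $\Lambda_m$, and composing with $J_1(\Lambda_m)\to J_1(\Lambda)$. Put $\alpha_1=\alpha_2=0$.

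Suppose $H^0\big(\prod_{i\geq1}A[i]\big)=0$. By Lemma~\ref{Lcover}(i), some epimorphism $(V_1,V_2)\to U$ kills every $\alpha_i$. Choose $v\in V_2$ mapping to $1\in\Lambda$. There are $n\geq1$ and $a,b\in V_1$ with $v=a/x^n$ on $D(x)$ and $v=b/y^n$ on $D(y)$. For large $m$ the elements $a'=x^{m-n}a$ and $b'=y^{m-n}b$ satisfy $y^ma'=x^mb'$, and their images in $J_1(\Lambda)$ are $x^{m-1}a_1$ and $y^{m-1}b_1$. So $\theta_m:J_m(\Lambda)\to J_1(\Lambda)$ factors through $V_1$. This gives $\beta_m\theta_m=0$, a contradiction.
\end{proof}

\section{The proof for stacks}\label{S4}

These are the results about stacks that we use.

\begin{facts}\label{Fstack}
Let $X$ be an admissible stack.
\begin{enumerate}[\upshape(i)]
\item The functor $\Psi_X$ is an equivalence on bounded below subcategories \cite[Theorem~C.1]{HNR}, and $\Dqc(X)$ is its own left completion; see \cite[Lemma~1.2.8]{DG} and \cite[Appendix~B]{HNR}. This identifies $\Dqc(X)$ with $\hD(\QCoh X)$.
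\item Let $\phi:X'\to X$ be a representable morphism of admissible stacks, and let $F:\D(\QCoh X')\to\D(\QCoh X)$ be the right derived functor of $\phi_*$. Then $F$ takes $\D^{\leq0}$ into $\D^{\leq\rho}$ for some $\rho$, and $\Psi_XF\cong\mathbf R\phi_*\Psi_{X'}$ \cite[Corollary~2.2]{HNR}. The functor $\mathbf R\phi_*$ on $\Dqc$ has the left adjoint $\mathbf L\phi^*$ \cite[\S\S1--2]{HR}.
\item On a noetherian stack, every quasi-coherent sheaf is the union of its coherent subsheaves \cite[Proposition~15.4]{LMB}.
\item There is an affine morphism $\pi:X\to X_0$ with $X_0$ of finite presentation over $\mathbb Z$. In fact $X$ is an inverse limit of such stacks along affine maps \cite[Theorem~A and its corollaries]{Rydh23}. If $X$ has affine diagonal, we may therefore take $X_0$ with affine diagonal \cite[Theorem~C]{Rydh15}.
\end{enumerate}
When $X$ is of finite presentation over a ring, (iv) is ordinary spreading out.
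\end{facts}

\begin{lemma}\label{Lcount}
On a noetherian admissible stack $X$ there is a countable set $\cs$ of coherent sheaves which contains $\co_X$, generates $\QCoh X$ and has enough kernels.
\end{lemma}

\begin{proof}
Let $\pi:X\to X_0$ be as in Facts~\ref{Fstack}(iv). A coherent sheaf on $X_0$ is a finitely generated module over a fixed finitely generated ring, with a descent datum. Hence there are only countably many up to isomorphism, with countably many maps between them. Since $\pi$ is affine, $\pi_*$ is exact and the counit $\pi^*\pi_*\to1$ is an epimorphism. By Facts~\ref{Fstack}(iii), the pullbacks of the coherent sheaves on $X_0$ generate $\QCoh X$.

Let $U$ be coherent on $X$. Fix a coherent $U_0\subset\pi_*U$ such that $\pi^*U_0\to U$ is an epimorphism. Each epimorphism $V_0\to U_0$ of coherent sheaves gives an epimorphism $\pi^*V_0\to U$, which we call \emph{special}. Up to isomorphism there are countably many of these. If $V\to U$ is any epimorphism in $\QCoh X$, then some coherent $V_0\subset\pi_*V$ maps onto $U_0$, and the resulting special epimorphism factors through $V$.

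Start with the pullbacks of the coherent sheaves on $X_0$, taken up to isomorphism, and repeatedly adjoin the kernels of the special epimorphisms. These kernels are coherent because $X$ is noetherian. The union of the countably many stages is the required set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tstack}]
Choose a representable $\phi:B_k\Ga\to X$ with $k$ of characteristic $p>0$. Identify $\QCoh(B_k\Ga)$ with the category $\ca$ of Construction~\ref{C1}, and let $F:\D(\ca)\to\D(\QCoh X)$ be as in Facts~\ref{Fstack}(ii).

Suppose first that $X$ is noetherian. Enumerate the set $\cs$ of Lemma~\ref{Lcount}, beginning with $\co_X$, and let $\cs_N$ consist of the first $N$ terms. Part (i) of Hypothesis~\ref{H} holds by construction. Part (iii) holds because $\Hom(\co_X,Fk)=k$.

For part (ii), let $c,m,N$ be given, and let $c'$ be the object of Lemma~\ref{Lkunneth}. Choose $\ell$ with $c,c'\in\D(\ca)^{\geq\ell}$. For $U\in\cs_N$ and $|s|\leq N$ put
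\[
w_{U,s}=\big(\mathbf L\phi^*U[s]\big)^{\geq\ell}.
\]
Smooth-locally $U$ has a resolution by free modules of finite rank, so $\mathbf L\phi^*U$ has finite-dimensional cohomology in each degree. By Facts~\ref{Fstack}(i) we may therefore regard $w_{U,s}$ as a finite object of $\D(\ca)^{\leq N}$. Facts~\ref{Fstack}(i) and (ii) give isomorphisms
\[
\Hom\big(U[s],Fz\big)\cong\Hom\big(\mathbf L\phi^*U[s],\Psi z\big)\cong\Hom\big(w_{U,s},z\big),
\]
natural in $z\in\D(\ca)^{\geq\ell}$. There are finitely many $w_{U,s}$, so they have a common level $L$. The map $c\to c'$ that Lemma~\ref{Lkunneth} provides for this $L$ is $N$--injective.

Thus Hypothesis~\ref{H} holds. Proposition~\ref{Pendo} gives an endomorphism $e$ in $\D(\ca)$ such that $\Psi(e)=0$ and $F(e)$ is not nilpotent. Proposition~\ref{Ptower} gives the object of $\Dqc(X)$ in the last sentence of the theorem.

Suppose next that $X$ is quasi-compact with affine diagonal. Choose $\pi:X\to X_0$ as in Facts~\ref{Fstack}(iv), where $X_0$ has affine diagonal. Then $X_0$ is noetherian and admissible, and $\pi\phi$ is representable. Since $\pi_*$ is exact, the derived functor of $(\pi\phi)_*$ is $\pi_*F$. The noetherian case gives an $e$ such that $\Psi(e)=0$ and $\pi_*F(e)$ is not nilpotent. So $F(e)$ is not nilpotent either.

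In both cases Facts~\ref{Fstack}(ii) identifies $\Psi_XF(e)$ with $\mathbf R\phi_*\Psi(e)=0$. Hence $\Psi_X$ kills the non-nilpotent endomorphism $F(e)$. In particular it is not faithful, and by Theorem~\ref{Tgeneral} it is not essentially surjective.
\end{proof}

\end{document}
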